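\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times,hyperref}

\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\scr}{SCR}
\newcommand{\1}{\mathbf{1}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\zF}{\mathcal F}
\newcommand{\zT}{\mathcal T}
\newcommand{\zI}{\mathcal I}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{CO}[theorem]{Corollary}
\newtheorem{LE}[theorem]{Lemma}
\newtheorem{RE}[theorem]{Remark}
\newtheorem{DE}[theorem]{Definition}
\newtheorem{claim}{Claim}
\newenvironment{cproof}
{\begin{proof}[Proof of Claim]\renewcommand{\qedsymbol}{$\Diamond$}}
{\end{proof}}

\title{Integral bases of strongly connected orientations\\ from cycles and paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the polytope of strongly connected re-orientations of a digraph, and a nonempty face $F$ defined by requiring that exactly one arc enter each node set in a given family. Abdi, Cornu\'ejols, Liu and Silina proved that, under a GCD condition, the vertices of $F$ include an integral basis for the linear hull of $F$. Their proof, like the later algorithmic proof of Liu and Silina, rests on a decomposition theory modelled on that of the matching lattice. We give a short, self-contained proof that writes the basis down. It consists of an arbitrary vertex of $F$, together with orientations obtained from that vertex by reversing a single directed cycle or a single directed path. The cycles come from an ear decomposition, and the paths from a spanning forest. The construction takes polynomial time, and works equally for $k$-arc-connected orientations.
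\end{abstract}

\section{Introduction}

Fix a digraph $D=(V,A)$ on at least two nodes that is $2$-edge-connected once directions are ignored. We write $\delta^+(U)$ and $\delta^-(U)$ for the sets of arcs leaving and entering $U\subseteq V$, and we encode a re-orientation of $D$ by the indicator vector $\1_J$ of the set $J$ of reversed arcs. For $x\in\R^A$, let $\partial x\in\R^V$ be the vector of net outflows. Summing its entries over $U$ gives $\partial x(U)=x(\delta^+(U))-x(\delta^-(U))$, and in particular $\partial x(V)=0$. Put
\[
\rho_x(U):=|\delta^-(U)|+\partial x(U).
\]
When $x$ is a $0,1$ vector, $\rho_x(U)$ counts the arcs that enter $U$ in the re-orientation $x$. The strongly connected re-orientations are therefore the integer points of
\[
\scr(D):=\left\{x\in[0,1]^A:\rho_x(U)\geq 1\ \text{ whenever } \emptyset\neq U\subsetneq V\right\},
\]
and by a theorem of Edmonds and Giles~\cite{EG}, every vertex of this polytope is an integer point. A family $\zF$ of nonempty proper subsets of $V$ determines the face
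\[
F(D,\zF):=\left\{x\in\scr(D):\rho_x(U)=1\ \text{ for all } U\in\zF\right\}.
\]

An \emph{integral basis} for a subspace $S\subseteq\R^n$ is a basis of $S$, made of integral vectors, in which every integral vector of $S$ has integer coordinates. We denote linear hulls by $\lin(\cdot)$. Our purpose is to give a simple proof of the following result.

\begin{theorem}[Abdi, Cornu\'ejols, Liu and Silina~\cite{ACLS}]\label{main}
Let $\zF$ be a nonempty family of nonempty proper subsets of $V$ for which $F:=F(D,\zF)$ is nonempty. If $\gcd\{1-|\delta^-(U)|:U\in\zF\}=1$, then some subset of $F\cap\{0,1\}^A$ is an integral basis for $\lin(F)$.
\end{theorem}

In~\cite{ACLS}, the theorem and an equivalent form for dijoins are applied to Woodall's conjecture, to $p$-adic packings of dijoins, and to hypergraph orientations.

We know of two earlier proofs. The original one passes to dijoins in a bipartite digraph, contracts tight and facet-defining dicuts, tracks the dimension through these contractions, and glues the bases of the pieces. Its base case uses the integer decomposition property and a theorem of Gerards and Seb\H{o}~\cite{GS}. Liu and Silina~\cite{LS} later found a combinatorial proof that yields a polynomial-time algorithm. It retains the reduction and the gluing, and adds a structure theory of bricks, braces, barrier dicuts and $2$-separation dicuts.

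The proof below stays with a single orientation of $D$. It does not contract, glue or study facets, and it uses no result from~\cite{ACLS,LS}. We invoke the Edmonds--Giles theorem only to obtain one $0,1$ point of $F$, and \S\ref{sec:algorithm} shows that this too can be avoided.

\subsection{Three by-products of the proof}

\paragraph{An algorithm.} Because the basis is explicit, we recover the main theorem of~\cite{LS}.

\begin{CO}[Liu and Silina~\cite{LS}]\label{algorithm}
Given $D$ and a list of the sets in $\zF$, one can decide in polynomial time whether $F:=F(D,\zF)$ is nonempty, and if so, find $B\subseteq F\cap\{0,1\}^A$ such that $\{(x,\1-x):x\in B\}$ is an integral basis for the linear hull of $\{(x,\1-x):x\in F\}$. Under the hypotheses of Theorem~\ref{main}, $B$ is also an integral basis for $\lin(F)$.
\end{CO}

\paragraph{Other values of the GCD.} The next statement sharpens (\cite{ACLS}, \S6.2), where the conclusion about the quotient group is that the order of each element divides $g$.

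\begin{CO}\label{cyclic}
Suppose that $F:=F(D,\zF)$ is nonempty and $g:=\gcd\{1-|\delta^-(U)|:U\in\zF\}$ is nonzero. Then the lattice $L$ generated by $F\cap\{0,1\}^A$ has a basis inside $F\cap\{0,1\}^A$, and $(\lin(F)\cap\Z^A)/L$ is a cyclic group whose order divides $g$.
\end{CO}

\paragraph{Higher connectivity.} For an integer $k\geq1$, let $F_k(D,\zF)$ be the set of $x\in[0,1]^A$ such that $\rho_x(U)\geq k$ whenever $\emptyset\neq U\subsetneq V$, with equality for $U\in\zF$.

\begin{CO}\label{k-version}
If $F:=F_k(D,\zF)$ is nonempty and $\gcd\{k-|\delta^-(U)|:U\in\zF\}=1$, then some subset of $F\cap\{0,1\}^A$ is an integral basis for $\lin(F)$.
\end{CO}

\subsection{An affine statement}

The linear hull of $F$ and the GCD condition both depend on the orientation in which $D$ happens to be given. We remove this dependence by working with differences of points. Theorem~\ref{main} is then a few lines away from the following result, which needs no GCD condition.

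\begin{theorem}\label{affine}
Let $\zF$ be any family of nonempty proper subsets of $V$, let $F:=F(D,\zF)$, and let $x^0\in F\cap\{0,1\}^A$. Then there are $x^1,\ldots,x^d\in F\cap\{0,1\}^A$ such that $x^1-x^0,\ldots,x^d-x^0$ is an integral basis for $\lin(F-x^0)$. Each of the orientations $x^1,\ldots,x^d$ arises from $x^0$ by reversing one directed cycle or one directed path.
\end{theorem}

\subsection{Proof overview of Theorem~\ref{affine}}

After re-orienting $D$, we may take $x^0=\0$, so that $D$ is strongly connected. We then treat the kernel and the image of $\partial$ on $\lin(F)$ separately.

\paragraph{Cycles.} Reversing a directed cycle changes no in-degree, so it does not take us out of $F$. These reversals account for the kernel, by the following classical fact.

\begin{LE}[Ear Lemma]\label{ear}
In a strongly connected digraph $D=(V,A)$, the space $\{y\in\R^A:\partial y=\0\}$ of circulations has an integral basis consisting of indicator vectors of directed cycles.
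\end{LE}

\paragraph{Paths.} Reversing a directed path from $s$ to $t$ moves one unit of in-degree from $t$ to $s$. The next definition says when this preserves strong connectivity.

\begin{DE}[tight set, safe pair]\label{safe}
In a strongly connected digraph, a node set $U$ is \emph{tight} if $|\delta^-(U)|=1$. An ordered pair $(s,t)$ of nodes is \emph{safe} if every tight set that contains $t$ also contains $s$.
\end{DE}

The pairs $s,t$ for which such a reversal stays in $F$ form a graph $H$ on $V$, and we take one path for each edge of a spanning forest of $H$. These paths account for the image, provided that no point of $F$ shifts in-degree from one component of $H$ to another. We deduce this by applying the following lemma to two potentials for each component.

\begin{LE}[Potential Lemma]\label{potential}
Let $D=(V,A)$ be strongly connected, and let $\pi\in\Z^V$ satisfy $\pi_s\geq\pi_t$ for every safe pair $(s,t)$. Then $\pi^\top\partial x\geq0$ for every $x\in\scr(D)$.
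\end{LE}

\paragraph{Outline of the paper.} The Ear Lemma is proved in \S\ref{sec:ear} and the Potential Lemma in \S\ref{sec:potential}. They are combined in \S\ref{sec:affine} to prove Theorem~\ref{affine}. Theorem~\ref{main} follows in \S\ref{sec:main}, and the remainder of \S\ref{sec:final} deals with the corollaries.

\medskip
The tools are not new. The Ear Lemma is well known; see~\cite{HSS}. Moving between highly connected orientations by reversing paths and cycles goes back to Frank~\cite{Frank}, and our safe pairs are the flippable pairs of Blind, Knauer and Valicov~\cite{BKV}. The Potential Lemma is an instance of the local optimality criterion for base polyhedra, and $H$ is the exchangeability graph of such a polyhedron, whose components are known to determine its dimension; see~\cite{Fujishige,Murota}. The two rounds of uncrossing in \S\ref{sec:potential} are the usual way of handling a crossing family~\cite{Fujishige84}. Moreover, the base polyhedron of degree vectors already appears in~\cite{ACLS}, in the proof of the Jump-Free Lemma, and ear decompositions are used in~\cite{LS} for the case where all degrees are fixed. What we add is the observation that these tools, applied at one orientation, deliver the entire basis at once.

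\section{Circulations and the Ear Lemma}\label{sec:ear}

We include the standard argument for completeness.

\begin{proof}[Proof of Lemma~\ref{ear}]
We build strongly connected subdigraphs $D_0\subset D_1\subset\cdots\subset D_r=D$, where $D_0$ has one node and no arc. If $D_{i-1}\neq D$, then some arc $a_i$ outside $D_{i-1}$ has its tail in $D_{i-1}$. Let the \emph{ear} $E_i$ consist of $a_i$ followed by a shortest directed path, possibly of length zero, back to a node of $D_{i-1}$. Let $D_i:=D_{i-1}\cup E_i$, and complete $E_i$ to a directed cycle $C_i$ by a directed path in $D_{i-1}$.

The arc $a_i$ lies in $C_i$ and in no earlier cycle, so $\1_{C_1},\ldots,\1_{C_r}$ are linearly independent. A circulation $y$ supported on $D_i$ is constant along $E_i$, because each inner node of $E_i$ has one entering and one leaving arc in $D_i$. Hence $y-y_{a_i}\1_{C_i}$ is a circulation supported on $D_{i-1}$. By induction, every circulation is a combination of $\1_{C_1},\ldots,\1_{C_r}$, with integer coefficients if it is integral.
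\end{proof}

\section{Tight sets and the Potential Lemma}\label{sec:potential}

In this section $D=(V,A)$ is strongly connected. If $P$ is a directed path from $s$ to $t$, then $\partial\1_P=\1_s-\1_t$. Reversing $P$ thus lowers the in-degree of $U$ only when $t\in U$ and $s\notin U$, and then by exactly one. This gives the following.

\begin{RE}\label{path}
Let $P$ be a directed path from $s$ to $t$. Then $\1_P\in\scr(D)$ if and only if $(s,t)$ is safe.
\end{RE}

\begin{proof}[Proof of Lemma~\ref{potential}]
Let $x\in\scr(D)$ and $z:=\partial x$. Let $\zT$ consist of $\emptyset$, $V$ and the tight sets. We have $z(\emptyset)=z(V)=0$, and $z(U)=\rho_x(U)-1\geq0$ for every tight $U$. So $z(U)\geq0$ for all $U\in\zT$.

If $U,W\in\zT$ satisfy $U\cap W\neq\emptyset$ and $U\cup W\neq V$, then both are tight, and submodularity of the in-degree function gives
\begin{equation}\label{uncross}
2=|\delta^-(U)|+|\delta^-(W)|\geq|\delta^-(U\cap W)|+|\delta^-(U\cup W)|\geq2,
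\end{equation}
so $U\cap W$ and $U\cup W$ are tight as well. Since $\emptyset,V\in\zT$, it follows that for all $U,W\in\zT$:
\begin{enumerate}
\item[(a)] if $U\cup W\neq V$, then $U\cap W\in\zT$;
\item[(b)] if $U\cap W\neq\emptyset$, then $U\cup W\in\zT$.
\end{enumerate}
Let $\zI$ be the family of all intersections of one or more members of $\zT$.

\begin{claim}\label{intersections}
$z(I)\geq0$ for every $I\in\zI$.
\end{claim}
\begin{cproof}
Write $I=U_1\cap\cdots\cap U_m$ with $U_i\in\zT$ and $m\geq 1$ as small as possible. By (a), $U_i\cup U_j=V$ for $i\neq j$. Thus $V\setminus I$ is the disjoint union of the sets $V\setminus U_i$. As $z(V)=0$, we get $z(I)=-\sum_i z(V\setminus U_i)=\sum_i z(U_i)\geq0$.
\end{cproof}

\begin{claim}\label{unions}
$z(X)\geq0$ for every union $X$ of members of $\zI$.
\end{claim}
\begin{cproof}
If two members $\bigcap_iU_i$ and $\bigcap_jW_j$ of $\zI$ share a node, where $U_i,W_j\in\zT$, then their union $\bigcap_{i,j}(U_i\cup W_j)$ belongs to $\zI$ by (b). So when $X$ is written as a union of as few members of $\zI$ as possible, these members are pairwise disjoint. Now apply Claim~\ref{intersections} to each of them.
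\end{cproof}

For $t\in V$, let $I_t\in\zI$ be the intersection of all members of $\zT$ that contain $t$. Then $t\in I_t$, and $(s,t)$ is safe for every $s\in I_t$. By the hypothesis on $\pi$, a level set $X_j:=\{v\in V:\pi_v\geq j\}$ contains $I_t$ whenever it contains $t$. Hence $X_j=\bigcup_{t\in X_j}I_t$, and $z(X_j)\geq0$ by Claim~\ref{unions}. Since $z(V)=0$, we may add a constant to $\pi$ and assume that $\pi\geq\0$. Then $\pi^\top z=\sum_{j\geq1}z(X_j)\geq0$.
\end{proof}

\section{Proof of Theorem~\ref{affine}}\label{sec:affine}

\begin{proof}[Proof of Theorem~\ref{affine}]
Let $x^0=\1_J$. Reverse the arcs of $J$ in $D$, and substitute $1-x_a$ for $x_a$ for each $a\in J$. This preserves every value $\rho_x(U)$ and the orientation encoded by each $0,1$ vector, and it changes a difference of two points only by flipping the signs of its coordinates in $J$. We may therefore assume that $x^0=\0$. Now $D$ is strongly connected, every $U\in\zF$ is tight, and
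\begin{equation}\label{face}
F=\{x\in\scr(D):\partial x(U)=0\ \text{ for all } U\in\zF\}.
\end{equation}
We must find directed cycles and paths whose indicator vectors lie in $F$ and form an integral basis for $\lin(F)$.

\paragraph{The graph $H$.} Let $\pi:=\sum_{U\in\zF}\1_U\in\Z^V$. By \eqref{face}, $\pi^\top\partial x=0$ for all $x\in F$. If $(s,t)$ is safe, then every $U\in\zF$ containing $t$ contains $s$. So $\pi_s\geq\pi_t$, with equality exactly when no member of $\zF$ separates $s$ and $t$. Call a safe pair \emph{neutral} if $\pi_s=\pi_t$. Let $H$ be the undirected graph on $V$ with an edge $st$ for each neutral pair $(s,t)$ of distinct nodes.

\begin{claim}\label{components}
$\partial x(K)=0$ for every $x\in F$ and the node set $K$ of every component of $H$.
\end{claim}
\begin{cproof}
Both $\pi+\1_K$ and $\pi-\1_K$ satisfy the hypothesis of the Potential Lemma. Indeed, let $(s,t)$ be safe. If it is neutral, then $K$ contains both of $s,t$ or neither, so the two nodes still have equal potentials. Otherwise $\pi_s-\pi_t\geq1$, and adding $\pm\1_K$ changes this difference by at most one. The lemma now gives $0\leq(\pi\pm\1_K)^\top\partial x=\pm\,\partial x(K)$ for both signs.
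\end{cproof}

\paragraph{The basis.} Let $C_1,\ldots,C_r$ be the directed cycles given by the Ear Lemma. Choose neutral pairs $(s_1,t_1),\ldots,(s_q,t_q)$ whose edges form a spanning tree in each component of $H$, and for each $i$ choose any directed path $P_i$ from $s_i$ to $t_i$ in $D$. Let
\[
B:=\{\1_{C_1},\ldots,\1_{C_r},\1_{P_1},\ldots,\1_{P_q}\}.
\]
Each $\1_{C_j}$ lies in $F$, because $\0\in F$ and $\partial\1_{C_j}=\0$. Each $\1_{P_i}$ lies in $\scr(D)$ by Remark~\ref{path}, and then in $F$ by \eqref{face}, because no member of $\zF$ separates $s_i$ and $t_i$. Thus $B\subseteq F\cap\{0,1\}^A$.

The $q$ vectors $\partial\1_{P_i}=\1_{s_i}-\1_{t_i}$ form an integral basis for the $q$-dimensional space
\[
Z:=\{z\in\R^V:z(K)=0\ \text{ for every component $K$ of } H\}.
\]
To see this, let $K_i$ be the node set of the tree containing $s_i$ after the edge $s_it_i$ is deleted from the forest. Then $\partial\1_{P_j}(K_i)$ is $1$ if $i=j$ and $0$ otherwise. So the vectors are independent, and the $i$th coordinate of $z\in Z$ in this basis is $z(K_i)$.

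Now let $y\in\lin(F)$. By Claim~\ref{components}, $\partial y\in Z$, so there are unique numbers $\alpha_i$ for which $y-\sum_i\alpha_i\1_{P_i}$ is a circulation. By the Ear Lemma, this circulation equals $\sum_j\beta_j\1_{C_j}$ for unique numbers $\beta_j$. Hence $B$ is a basis of $\lin(F)$. If $y$ is integral, then so is $\partial y$, and therefore the $\alpha_i$ are integers. The circulation is then integral, so the $\beta_j$ are integers too.
\end{proof}

\section{Proofs of Theorem~\ref{main} and the by-products}\label{sec:final}

\subsection{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{main}]
As $F$ is a nonempty face of an integral polytope, it contains a $0,1$ vector $x^0$. Take $x^1,\ldots,x^d$ from Theorem~\ref{affine}. Then $x^0,\ldots,x^d$ span $\lin(F)$. Let $w=\sum_{i=0}^d\lambda_ix^i$ be integral, where $\lambda_i\in\R$, and let $\tau:=\sum_{i=0}^d\lambda_i$. We have
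\begin{align}
\partial w(U)&=\tau\,(1-|\delta^-(U)|)\qquad\text{for all } U\in\zF,\label{tau}\\
w-\tau x^0&=\sum_{i=1}^d\lambda_i(x^i-x^0).\label{difference}
\end{align}
The left side of \eqref{tau} is an integer, so $\tau\in\Z$ by the GCD condition. The left side of \eqref{difference} is then integral, so $\lambda_1,\ldots,\lambda_d\in\Z$ by Theorem~\ref{affine}, and hence also $\lambda_0\in\Z$.

If $w=\0$, then \eqref{tau} forces $\tau=0$, since some $1-|\delta^-(U)|$ is nonzero, and \eqref{difference} then forces all the $\lambda_i$ to vanish. So $x^0,\ldots,x^d$ are linearly independent, and they form an integral basis for $\lin(F)$.
\end{proof}

\subsection{Finding the basis}\label{sec:algorithm}

\begin{proof}[Proof of Corollary~\ref{algorithm}]
By Robbins' theorem~\cite{Robbins}, every $2$-edge-connected graph has a strongly connected orientation, and depth-first search finds one. Re-orient $D$ accordingly, changing variables as in \S\ref{sec:affine}. By Remark~\ref{path}, a pair can be tested for safety by reversing one path and checking strong connectivity.

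Let $\pi:=\sum_{U\in\zF}\1_U$ and $\Phi:=\sum_{U\in\zF}|\delta^-(U)|$. While some safe pair $(s,t)$ has $\pi_s<\pi_t$, reverse a directed path from $s$ to $t$. This keeps $D$ strongly connected and lowers $\Phi$ by $\pi_t-\pi_s\geq 1$, so it happens at most $|\zF||A|$ times. At the end, the Potential Lemma gives
\[
\sum_{U\in\zF}\rho_x(U)=\Phi+\pi^\top\partial x\geq\Phi\geq|\zF|\qquad\text{for all } x\in\scr(D).
\]
If $\Phi>|\zF|$, then $F$ is empty. Otherwise the current orientation is a $0,1$ point $x^0$ of $F$, found without the Edmonds--Giles theorem. The ears, the graph $H$, the forest and the paths of \S\ref{sec:affine} are now computable in polynomial time. Let $B:=\{x^0,\ldots,x^d\}$, in the original coordinates.

The vectors $(x^i,\1-x^i)$ span the required linear hull, as the $x^i$ affinely span $F$. In a combination $\sum_i\lambda_i(x^i,\1-x^i)$, the two coordinates belonging to any one arc add up to $\tau=\sum_i\lambda_i$. So $\tau$ is an integer if the combination is integral, and $\tau=0$ if it is zero. By \eqref{difference}, the $\lambda_i$ are then all integers, or all zero, respectively. The last assertion was proved in \S\ref{sec:main}.
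\end{proof}

\subsection{The quotient group}

\begin{proof}[Proof of Corollary~\ref{cyclic}]
We keep the notation of \S\ref{sec:main}. The proof of linear independence given there used only that $g\neq0$. By Theorem~\ref{affine}, each point of $F\cap\{0,1\}^A$ is an integer combination of $x^0,\ldots,x^d$, so these vectors form a basis of $L$. By \eqref{tau}, the map $w\mapsto\tau$ is a homomorphism from $\lin(F)\cap\Z^A$ to $\frac1g\Z$. By \eqref{difference}, $w\in L$ if and only if $\tau\in\Z$. The quotient therefore embeds in $(\frac1g\Z)/\Z$, which is cyclic of order $g$.
\end{proof}

\subsection{$k$-arc-connected orientations}

\begin{proof}[Proof of Corollary~\ref{k-version}]
Replace $\scr(D)$ by $F_k(D,\emptyset)$ and strong connectivity by $k$-arc-connectivity, and call $U$ tight if $|\delta^-(U)|=k$. Remark~\ref{path} still holds, as a nonempty proper set that is not tight has at least $k+1$ entering arcs. In the proof of the Potential Lemma, we now have $z(U)=\rho_x(U)-k\geq0$ for tight $U$, and both ends of \eqref{uncross} become $2k$. The rest of \S\ref{sec:potential} and \S\ref{sec:affine} is unchanged.

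For $x\in F$, each cut has $\rho_x(U)+\rho_x(V\setminus U)\geq2k$ edges. Every $2k$-edge-connected graph has a $k$-arc-connected orientation, by a theorem of Nash-Williams~\cite{NW}. Starting from such an orientation, the descent of \S\ref{sec:algorithm}, with $k|\zF|$ in place of $|\zF|$, ends at a $0,1$ point of $F$. We conclude as in \S\ref{sec:main}, with $k-|\delta^-(U)|$ in \eqref{tau}.
\end{proof}

Throughout, the cycles and paths were free to use any arc of $D$. This freedom is lost on faces where some coordinates are fixed to $0$ or $1$. Theorem~\ref{main} can fail for such faces, and our argument does not settle the conjecture made about them in (\cite{ACLS}, \S6.7).

\end{document}
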